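\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\di}{\mathsf{a}}
\newcommand{\ro}{\mathsf{r}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sect}{\mathsf{Sec}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sep}{sep}

\title{Uniform distribution of saddle connection lengths\\ outside a set of dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

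\begin{document}
\maketitle

\begin{abstract}
In every Teichm\"uller disc, the flat surfaces whose saddle connection lengths fail to be uniformly distributed modulo one form a set of Hausdorff dimension zero. For lattice surfaces there are no exceptions. Both results come with a power saving in the discrepancy.
\end{abstract}

\section{Introduction}

A \textbf{flat surface} is a closed Riemann surface of genus at least two equipped with a non-zero holomorphic one-form $\omega$. The form defines a Euclidean metric with cone points at its zeros. A \textbf{saddle connection} is an oriented straight segment that joins two zeros, possibly equal, and has no zero in its interior. The integral of $\omega$ along it is its \textbf{holonomy vector} in $\C=\R^2$. The group $\GL^+(2,\R)$ acts on flat surfaces, and it transforms holonomy vectors linearly.

Let $\ell(\omega;1)\le\ell(\omega;2)\le\cdots$ be the lengths of the saddle connections of $\omega$. This sequence is uniformly distributed modulo one exactly when its \textbf{discrepancy}
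\[
D_N(\omega)=\sup_{0\le a<b\le 1}\left|\frac{|\{n\le N:\ell(\omega;n)\bmod 1\in[a,b)\}|}{N}-(b-a)\right|
\]
tends to zero. Chaika and Robertson~\cite{CR} proved that this happens almost surely for each ergodic $\SL(2,\R)$ invariant probability measure on a stratum, and asked whether it happens for every flat surface. In an appendix to their paper El-Baz and Huang proved the corresponding statement for all tori. Robertson~\cite{Rob}, using a sector count due to Dozier, then showed that $D_N(\g\omega)\to0$ for every $\omega$ and Haar almost every $\g\in\SL(2,\R)$.

Up to a common factor, the lengths on $\g\omega$ depend only on the point $\g^{-1}\cdot i$ of the upper half-plane $\HH$, which parametrizes the Teichm\"uller disc of $\omega$. We show that the exceptional points have dimension zero.

\begin{theorem}\label{thm:main}
For every flat surface $\omega$ there is a set $Z(\omega)\subset\HH$ of Hausdorff dimension zero with the following property. If $\g\in\GL^+(2,\R)$ and $\g^{-1}\cdot i\notin Z(\omega)$ then the saddle connection lengths of $\g\omega$ are uniformly distributed modulo one, and
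\[
D_N(\g\omega)\ll_{\g,\omega}N^{-\eta}
\]
for some $\eta>0$. For each $0<s\le1$, outside a subset of $\HH$ of dimension at most $s$ one can take $\eta$ to depend only on $s$.
\end{theorem}

This strengthens \cite[Theorem~1.1]{Rob} in three respects. First, the exceptional set is of dimension zero rather than of measure zero. In particular, along every Teichm\"uller geodesic and every horocycle the exceptional times have dimension zero. Second, there is a rate. Third, one exceptional set serves for all dilates of the surface, so off $Z(\omega)$ the lengths are uniformly distributed modulo every positive real number.

Recall that $\omega$ is a \textbf{lattice surface}, or Veech surface, if its stabilizer in $\SL(2,\R)$ is a lattice. Square-tiled surfaces and the regular octagon are examples. For these surfaces we answer the question of Chaika and Robertson.

\begin{theorem}\label{thm:lattice}
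There is an absolute constant $\eta_0>0$ such that $D_N(\omega)\ll_\omega N^{-\eta_0}$ for every lattice surface $\omega$.
\end{theorem}

The argument of El-Baz and Huang for tori needs a count of the vectors of length at most $R$ with error $o(R)$. We use no asymptotic count and no spectral gap, which is why $\eta_0$ does not depend on the surface. We do not compute the exponents, and we do not decide whether $Z(\omega)$ can be taken empty for every $\omega$.

Both theorems follow from one estimate, Theorem~\ref{thm:mean}, for exponential sums averaged over a family of Euclidean norms of any positive dimension. It takes the place of the second moment estimates against Haar measure in \cite{CR,Rob}. Its proof combines H\"older's inequality with Taylor expansion in the manner of Vinogradov's method (see \cite[Section~8.5]{IK}). The main outside input is the restricted projection theorem of Gan, Guo and Wang~\cite{GGW}, which rests on the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG}.

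We close the introduction with notation. Let $\Lambda(\omega)$ be the collection of holonomy vectors of $\omega$, counted with multiplicity, and let $\Lambda(\omega;R)$ consist of those with $\|v\|\le R$. Put $\ell(\omega)=\ell(\omega;1)$ and $\e(x)=\exp(2\pi ix)$. For a set $E$ of angles, $\sect(E)$ is the set of non-zero vectors with argument in $E$. Both cardinality and Lebesgue measure are denoted by $|\cdot|$. We write $\di^T=\mathrm{diag}(e^T,e^{-T})$ and $\ro^\theta$ for the rotation by $\theta$, and matrices carry the operator norm. For $z\in\HH$ and $v=(v_1,v_2)\in\R^2$ define
\[
\|v\|_z=|v_1-zv_2|.
\]
A direct calculation gives, for $\g\in\GL^+(2,\R)$,
\begin{equation}\label{eq:norm}
\|\g v\|=\left(\frac{\det\g}{\im z}\right)^{1/2}\|v\|_z\qquad\text{where }z=\g^{-1}\cdot i.
\end{equation}
Implied constants may depend on $\omega$ and on exponents that have been fixed.

\section{Beginning the proof of Theorem~\ref{thm:main}}\label{sec:begin}

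In this section we reduce Theorem~\ref{thm:main} to the mean estimate. Fix a flat surface $\omega$. We need two facts about $\Lambda(\omega)$. The first is Masur's theorem~\cite{Mas88,Mas90} that
\begin{equation}\label{eq:masur}
R^2\ll|\Lambda(\omega;R)|\ll R^2
\end{equation}
for all large $R$. The second is deduced from work of Eskin and Masur in Appendix~\ref{app:sectors}.

\begin{lemma}\label{lem:sectors}
If $R\ge1$ and $E$ is a finite union of arcs, each of length at least $R^{-2}$, then
\[
|\Lambda(\omega;R)\cap\sect(E)|\ll R^2|E|^{1/3}.
\]
\end{lemma}

Fix a smooth function $\psi:\R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Define
\[
S(R;z,t)=\sum_{v\in\Lambda(\omega)}\psi(\|v\|/R)\,\e(t\|v\|_z).
\]
Our first reduction passes from the discrepancy to these sums. Small values of $t$ are included because they control the number of holonomy vectors in a thin annulus.

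\begin{lemma}\label{lem:discrepancy}
Fix $z\in\HH$ and $0<\beta<1$. Suppose that $|S(R;z,t)|\ll R^{2-\beta}$ whenever $R$ is a large power of two and $R^{-\beta}\le t\le R^\beta$. Then $D_N(\g\omega)\ll_\g N^{-\beta/5}$ for every $\g\in\GL^+(2,\R)$ with $\g^{-1}\cdot i=z$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} there is $c>0$ with $\|\g v\|=c\|v\|_z$. Let $N$ be large, put $X=\ell(\g\omega;N)$, and let $\Xi\subset\Lambda(\omega)$ consist of $N$ vectors that give the first $N$ lengths on $\g\omega$. By \eqref{eq:masur} we have $X\asymp N^{1/2}$, and there is a power of two $R\asymp N^{1/2}$ with $\Xi\subset\Lambda(\omega;R/2)$. Write $S(t)=S(R;z,ct)$ and $\Delta=R^{-\beta/2}$. Then $|S(t)|\ll R^2$ for all $t$, and $|S(t)|\ll R^{2-\beta}$ when $R^{-\beta}\le c|t|\le R^\beta$.

The Beurling--Selberg construction~\cite{Vaa} gives continuous integrable functions $f_\pm$, with Fourier transforms supported in $[-\Delta,\Delta]$, such that
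\[
f_-\le1_{(0,X)}\le1_{[0,X]}\le f_+\qquad\text{and}\qquad\|f_\pm-1_{[0,X]}\|_1=1/\Delta.
\]
Considering $v\in\Xi$ and $v\notin\Xi$ separately, we see that
\[
0\le\psi(\|v\|/R)f_+(\|\g v\|)-1_\Xi(v)\le\psi(\|v\|/R)\,(f_+-f_-)(\|\g v\|).
\]
Fourier inversion now gives
\[
\left|\sum_{v\in\Xi}\e(p\|\g v\|)\right|\le\int_{-\Delta}^{\Delta}|\widehat{f_+}(t)|\,|S(p+t)|\intd t+\frac2\Delta\int_{-\Delta}^{\Delta}|S(t)|\intd t.
\]
We have $|\widehat{f_+}(t)|\le\Delta^{-1}+\min\{X,|t|^{-1}\}$, so for $1\le p\le R^{\beta/2}$ the first term is $O(R^{2-\beta}\log R)$. Splitting the last integral at $c|t|=R^{-\beta}$ shows that the second term is $O(R^{2-\beta/2})$. The Erd\H{o}s--Tur\'an inequality~\cite[Chapter~1]{Mon} yields
\[
D_N(\g\omega)\ll R^{-\beta/2}+\sum_{1\le p\le R^{\beta/2}}\frac1{pN}\left|\sum_{v\in\Xi}\e(p\|\g v\|)\right|\ll R^{-\beta/2}\log R\ll N^{-\beta/5}.\qedhere
\]
\end{proof}

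From now on put
\[
\kappa=\frac1{200}.
\]
The mean estimate below allows $z$ to approach the real axis. This freedom is needed only for Theorem~\ref{thm:lattice}.

\begin{theorem}\label{thm:mean}
For every $0<s\le1$ there is $0<\epsilon\le\kappa$ such that the following holds for every flat surface $\omega$ and all $R\ge R_0(\omega,s)$. Let $\mu$ be a Borel measure of mass at most one on the set of $(z,t)\in\HH\times\R$ with
\begin{equation}\label{eq:support}
|z|\le R^\epsilon,\qquad\im z\ge R^{-\kappa},\qquad R^{-\kappa}\le t\le R^\kappa.
\end{equation}
Suppose that
\begin{equation}\label{eq:frostman}
\mu(\{(z,t):|z-z_0|\le\rho\})\le R^\epsilon\rho^s
\end{equation}
for all $z_0\in\C$ and all $\rho\ge R^{-\kappa}$. Then for any complex numbers $c_v$ with $|c_v|\le1$ one has
\begin{equation}\label{eq:mean}
\int\left|\sum_{v\in\Lambda(\omega;R)}c_v\,\e(t\|v\|_z)\right|\intd\mu(z,t)\le R^{2-\epsilon}.
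\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:mean}]
Fix $0<s\le1$ and let $\epsilon$ be as in Theorem~\ref{thm:mean}. The function
\[
S^*_R(z)=\max\{|S(R;z,t)|:R^{-\kappa}\le t\le R^\kappa\}
\]
is continuous, and the least $t=t_R(z)$ attaining the maximum is a Borel function of $z$. Let $Z_s$ be the Borel set of those $z$ for which $S^*_R(z)>R^{2-\epsilon/2}$ holds for infinitely many powers of two $R$.

Suppose that $\dim Z_s>s$. By Frostman's lemma~\cite[Theorem~8.8]{Mat} there is a probability measure $\mu_0$, supported on a compact subset of $Z_s$, that gives every disc of radius $\rho$ mass $O(\rho^s)$. For large $R$ the image of $\mu_0$ under $z\mapsto(z,t_R(z))$ satisfies \eqref{eq:support} and \eqref{eq:frostman}. Therefore $\int S_R^*\intd\mu_0\le R^{2-\epsilon}$ and
\[
\mu_0(\{z:S^*_R(z)>R^{2-\epsilon/2}\})\le R^{-\epsilon/2}.
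\]
Summing over powers of two and applying the Borel--Cantelli lemma gives $\mu_0(Z_s)=0$, a contradiction.

Thus $\dim Z_s\le s$. Outside $Z_s$ we may apply Lemma~\ref{lem:discrepancy} with $\beta=\epsilon/2$, obtaining the exponent $\eta=\epsilon/10$. The set $Z(\omega)=\bigcap_{j\in\N}Z_{1/j}$ has the required properties.
\end{proof}

The proof of Theorem~\ref{thm:mean} has two steps. With $u=v_1/v_2$ the phase in \eqref{eq:mean} is $|v_2|\cdot t|u-z|$. If \eqref{eq:mean} fails then, by H\"older's inequality, the sum remains large when $t|u-z|$ is replaced by many of the alternating sums $\sum_{j=1}^k(-1)^jt_j|u-z_j|$. On a short interval of values of $u$ these are very nearly polynomials.

\paragraph{Step 1: Polynomial phases.}
In Section~\ref{sec:poly} we show that the polynomials giving a large sum can be covered by roughly $R^2$ small balls. It is essential that this number does not grow with the degree.

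\paragraph{Step 2: Sums of length functions.}
In Section~\ref{sec:sums} we show that an alternating sum determines $z_1,\dots,z_k$ up to a small error and a small number of choices. By \eqref{eq:frostman}, each ball from Step~1 then accounts for a set of tuples of measure at most about $R^{-\kappa sk}$.

\medskip
For large $k$ the two steps contradict the failure of \eqref{eq:mean}. We verify this in Section~\ref{sec:proof}, and we deduce Theorem~\ref{thm:lattice} in Section~\ref{sec:lattice}.

\section{Polynomial phases}\label{sec:poly}

Fix $n\ge2$. Identify a real polynomial $Q$ of degree at most $n$ with the vector $(Q(0),Q'(0),\dots,Q^{(n)}(0))$ in $\R^{n+1}$, and let $\|Q\|$ be the Euclidean norm of this vector. For the moment curve
\[
\mathbf m(\theta)=\left(\frac{\theta}{1!},\dots,\frac{\theta^{n+1}}{(n+1)!}\right)
\]
we have $Q(\theta)=\langle Q,\mathbf m'(\theta)\rangle$ and $Q'(\theta)=\langle Q,\mathbf m''(\theta)\rangle$. Given $\delta>0$, let $\mathbb T_\theta$ be a tiling of $\R^{n+1}$ by boxes of dimensions $\delta\times\delta\times1\times\dots\times1$ whose two short sides are parallel to the plane spanned by $\mathbf m'(\theta)$ and $\mathbf m''(\theta)$. We use the following case of the theorem of Gan, Guo and Wang.

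\begin{theorem}[{\cite[Theorem~2.1]{GGW} with $m=2$}]\label{thm:ggw}
Fix $0<\alpha<2$ and $\epsilon'>0$, and let $\delta>0$ be small. Let $\nu$ be a probability measure on the unit ball of $\R^{n+1}$ that gives every ball of radius $\rho>0$ mass at most $A\rho^\alpha$. For $\theta\in\delta\Z\cap[-1,1]$ let $\mathbb W_\theta\subset\mathbb T_\theta$, and suppose that $\sum_\theta\sum_{T\in\mathbb W_\theta}1_T\ge\delta^{\epsilon'-1}$ on the support of $\nu$. Then
\[
\sum_\theta|\mathbb W_\theta|\gg_{n,\alpha,\epsilon'}A^{-1}\delta^{-1-\alpha+C_n\sqrt{\epsilon'}}
\]
where $C_n$ depends only on $n$.
\end{theorem}

In the next proposition $h$ plays the role of direction and $r$ the role of length. Nothing is assumed about the distribution of $r$ within its range.

\begin{proposition}\label{prop:poly}
For every $n\ge2$ there is $\xi>0$ such that the following holds for all $\lambda\ge\lambda_0(n)$. Let $m$ be a Borel probability measure on $[0,1]\times[\lambda^{-\xi},1]$ with
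\begin{equation}\label{eq:density}
m(I\times\R)\le\lambda^\xi|I|
\end{equation}
for every interval $I$ of length at least $1/\lambda$. Then the set of polynomials $Q$ of degree at most $n$ satisfying
\begin{equation}\label{eq:largeQ}
\|Q\|\le\tfrac12\qquad\text{and}\qquad\left|\int\e(\lambda rQ(h))\intd m(h,r)\right|\ge\lambda^{-\xi}
\end{equation}
can be covered by at most $\lambda^2$ balls of radius $\lambda^{-1/10}$.
\end{proposition}

\begin{proof}
Let $0<\xi<\frac1{100}$, to be chosen at the end. Put $\delta=1/\lambda$, $K=\lceil\lambda^{1/3}\rceil$ and $L=K\delta$. For $\theta\in\delta\Z$ and $(a,b)\in\R^2$ define
\[
F_\theta(a,b)=\frac1L\int_{\theta\le h<\theta+L}\e\big(\lambda r(a+b(h-\theta))\big)\intd m(h,r)
\]
and let $E_\theta$ be the set of $(a,b)\in[-1,1]^2$ with $|F_\theta(a,b)|\ge\frac12\lambda^{-\xi}$. From \eqref{eq:density} we get
\begin{equation}\label{eq:Fbounds}
|F_\theta|\le\lambda^\xi\qquad\text{and}\qquad|\nabla F_\theta|\ll\lambda^{1+\xi}.
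\end{equation}

Suppose that $Q$ satisfies \eqref{eq:largeQ}. Every $h$ lies in exactly $K$ of the intervals $[\theta,\theta+L)$, so by Taylor's theorem
\[
\int\e(\lambda rQ(h))\intd m=\delta\sum_{\theta\in\delta\Z\cap(-L,1]}F_\theta(Q(\theta),Q'(\theta))+O(\lambda L^2).
\]
The error term and the terms with $\theta<0$ contribute $O(\lambda^{-1/3})$. Also $|Q|$ and $|Q'|$ are at most $1$ on $[0,1]$. It follows from \eqref{eq:largeQ} and \eqref{eq:Fbounds} that
\begin{equation}\label{eq:manyTheta}
|\{\theta\in\delta\Z\cap[0,1]:(Q(\theta),Q'(\theta))\in E_\theta\}|\ge\tfrac14\lambda^{1-2\xi}\ge\lambda^{1-3\xi}.
\end{equation}

\begin{claim}
Each $E_\theta$ can be covered by $O(\lambda^{5/3+9\xi})$ discs of radius $\delta$.
\end{claim}

To see this, fix an integrable $W\ge0$ on $\R^2$ with $W\ge1$ on $[-2,2]^2$ and with $\widehat W$ supported in $[-1,1]^2$. Expand $\int|F_\theta|^2W$ as a double integral against $m$. A pair $(h,r)$, $(h',r')$ contributes only if $h,h'\in[\theta,\theta+L)$ and
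\[
|r-r'|\le\delta,\qquad|r(h-\theta)-r'(h'-\theta)|\le\delta.
\]
These conditions force $r|h-h'|\le2\delta$ and hence $|h-h'|\le2\lambda^\xi\delta$. Two applications of \eqref{eq:density} give
\[
\int_{[-2,2]^2}|F_\theta|^2\ll L^{-2}\cdot\lambda^\xi L\cdot\lambda^{2\xi}\delta\le\lambda^{3\xi-1/3}.
\]
By \eqref{eq:Fbounds} there is a constant $c>0$ such that $|F_\theta|\ge\frac14\lambda^{-\xi}$ on the disc of radius $c\lambda^{-1-2\xi}$ about each point of $E_\theta$. For a $\delta$-separated subset of $E_\theta$ these discs are disjoint, and each contributes $\gg\lambda^{-2-6\xi}$ to the integral. Such a subset therefore has $O(\lambda^{5/3+9\xi})$ points, which proves the claim.

If the proposition fails, there is a $\lambda^{-1/10}$-separated set $\mathcal Q$ of at least $\lambda^2$ polynomials satisfying \eqref{eq:largeQ}. Let $\nu$ be the average over $Q\in\mathcal Q$ of normalized Lebesgue measure on the ball of radius $\delta$ about $Q$. A ball of radius $\rho\le\frac14\lambda^{-1/10}$ meets at most one of these balls, so its mass is at most
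\[
\lambda^{-2}\min\{1,(\rho/\delta)^{n+1}\}\le\rho^2.
\]
Larger balls have mass at most one. Hence $\nu$ satisfies the hypothesis of Theorem~\ref{thm:ggw} with $\alpha=\frac{39}{20}$ and $A=16\lambda^{1/5}$.

For $\theta\in\delta\Z\cap[0,1]$ let $\mathbb W_\theta$ consist of the boxes in $\mathbb T_\theta$ that meet the closed $\delta$-neighborhood of
\[
\{Q:\|Q\|\le1,\ (Q(\theta),Q'(\theta))\in E_\theta\},
\]
and let $\mathbb W_\theta$ be empty for $\theta<0$. The vectors $\mathbf m'(\theta)$ and $\mathbf m''(\theta)$ are linearly independent uniformly in $\theta\in[0,1]$, so the claim gives $|\mathbb W_\theta|\ll\lambda^{5/3+9\xi}$. By \eqref{eq:manyTheta} we may apply Theorem~\ref{thm:ggw} with $\epsilon'=3\xi$, and we obtain
\[
\lambda^{11/4-C_n\sqrt{3\xi}}\ll\sum_\theta|\mathbb W_\theta|\ll\lambda^{8/3+9\xi}.
\]
Since $\frac{11}4>\frac83$, this is impossible when $\xi$ is small in terms of $n$ and $\lambda$ is large.
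\end{proof}

\section{Sums of length functions}\label{sec:sums}

For a complex number $\zeta$ with $|\zeta|\le1$ write
\[
q(w)=(1-\zeta w)(1-\overline\zeta w)=1+aw+bw^2,\qquad(a,b)=(-2\re\zeta,|\zeta|^2).
\]
The pair $(a,b)$ ranges over the compact set $\mathcal K=\{(a,b):a^2\le4b\le4\}$. For real $w$ we have $q(w)^{1/2}=|1-\zeta w|$, and for $|w|<1$
\begin{equation}\label{eq:second}
(q^{1/2})''=\frac{2qq''-(q')^2}{4q^{3/2}}=\frac{4b-a^2}{4q^{3/2}}=(\im\zeta)^2q^{-3/2}.
\end{equation}
We work with $q^{-3/2}$ because, unlike $q^{1/2}$, it does not become linear as $\zeta$ approaches the real axis.

Fix $k\ge2$ and put $\mathcal X=([1,2]\times\mathcal K)^k\subset\R^{3k}$. For $x=(\alpha_j,a_j,b_j)_{j=1}^k$ let $q_j(w)=1+a_jw+b_jw^2$ and define
\[
G_x(w)=\sum_{j=1}^k(-1)^j\alpha_jq_j(w)^{-3/2},\qquad\sep(x)=\min_{j\ne l}\|(a_j,b_j)-(a_l,b_l)\|.
\]
For $d\in\N$ put $\Psi_d(x)=(G_x(0),G_x'(0),\dots,G_x^{(d)}(0))$. This is a polynomial map on $\R^{3k}$ because $q_j(0)=1$.

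\begin{proposition}\label{prop:sums}
For every $k\ge2$ there are $d,C\in\N$ with the following property. Let $0<\tau\le\frac12$ and $\rho>0$. If $Y\subset\{x\in\mathcal X:\sep(x)\ge\tau\}$ and $\Psi_d(Y)$ has diameter at most $\rho$, then $Y$ is a union of at most $\tau^{-C}$ sets of diameter at most $\tau^{-C}\rho$.
\end{proposition}

\begin{proof}
Fix $x\in\mathcal X$ with $\sep(x)>0$. The derivative of $x\mapsto G_x$ in the direction $(\dot\alpha_j,\dot a_j,\dot b_j)_{j=1}^k$ is
\begin{equation}\label{eq:tangent}
\sum_{j=1}^k(-1)^jp_j\,q_j^{-5/2}\qquad\text{where }p_j(w)=\dot\alpha_jq_j(w)-\tfrac32\alpha_j(\dot a_jw+\dot b_jw^2).
\end{equation}
Suppose that \eqref{eq:tangent} vanishes near $w=0$. Any root of $q_j$ determines $q_j$, so no two of the $q_j$ have a common root. If $q_j$ is not constant, continue the identity analytically towards one of its roots along a path avoiding all the roots. The other terms stay bounded, so $p_jq_j^{-5/2}$ does too. Thus $p_j$ vanishes there to order at least three, and $p_j=0$ because its degree is at most two. At most one $q_j$ is constant, so in fact every $p_j$ is zero. Evaluating at $w=0$ gives $\dot\alpha_j=0$, and then $\dot a_j=\dot b_j=0$.

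It follows that the kernels of the derivatives $D\Psi_d(x)$, which decrease with $d$, are eventually trivial. The ideal generated by the $3k\times3k$ minors of $D\Psi_d$ increases with $d$, and it stabilizes by Hilbert's basis theorem. Hence there is a single $d$ such that $D\Psi_d(x)$ is injective for all $x\in\mathcal X$ with $\sep(x)>0$.

The polynomial $J=\det(D\Psi_d^{\mathsf T}D\Psi_d)$ therefore vanishes on $\mathcal X$ only where $\sep$ does. Both are continuous semialgebraic functions on a compact semialgebraic set, so the \L{}ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR} gives $J\gg\sep^{C_0}$ on $\mathcal X$ for some $C_0$. The singular values of $D\Psi_d$ are bounded above on $\mathcal X$. Consequently there is $C_1$ such that the least of them is at least $\tau^{C_1}$ whenever $\sep(x)\ge\tau$ and $\tau\le\frac12$. By Taylor's theorem there is $C_2\ge1$ with
\[
\|\Psi_d(x)-\Psi_d(x')\|\ge\tau^{C_1}\|x-x'\|-C_2\|x-x'\|^2
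\]
for all $x,x'\in Y$. Divide $Y$ into $O(\tau^{-3kC_1})$ sets of diameter at most $\tau^{C_1}/(2C_2)$. By the last inequality each of them has diameter at most $2\tau^{-C_1}\rho$. All constants depend only on $k$, so a large enough $C$ has the required property.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:mean}, which by Section~\ref{sec:begin} completes the proof of Theorem~\ref{thm:main}. Given $s$, choose parameters in the following order.
\begin{itemize}
\item Choose an even integer $k$ with $k\kappa s\ge4$, and let $d,C$ be as in Proposition~\ref{prop:sums}.
\item Choose $\varpi>0$ with $(10C+d+5)\varpi\le\kappa$.
\item Choose an integer $n\ge d+2$ with $n\varpi\ge3$, and let $\xi$ be as in Proposition~\ref{prop:poly}.
\item Choose $\epsilon>0$ with $100k\epsilon\le\min\{\xi,\varpi s\}$.
\end{itemize}
All of them depend only on $s$. Put $\sigma=R^{-\varpi}$. We assume that $R$ is large in terms of $\omega$ and $s$ and that \eqref{eq:mean} fails, and we derive a contradiction.

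\subsection{Localization}

Divide the circle into arcs of length between $R^{-2}$ and $2R^{-2}$. Discard the vectors of $\Lambda(\omega;R)$ lying over any arc that carries more than $R^{6\epsilon}$ of them. By \eqref{eq:masur} these arcs have total length $O(R^{-6\epsilon})$. Discard also the vectors with $|v_2|<R^{1-12\epsilon}$. Each of these has length at most $R^{1-6\epsilon}$ or makes an angle $O(R^{-6\epsilon})$ with the horizontal axis. By \eqref{eq:masur} and Lemma~\ref{lem:sectors} we have discarded $O(R^{2-2\epsilon})$ vectors in all.

For the remaining vectors $u=v_1/v_2$ lies in $[-R^{12\epsilon},R^{12\epsilon}]$, and an interval of length $l\ge R^{-2}$ contains the value of $u$ for $O(R^{2+6\epsilon}l)$ of them. Cover the range of $u$ by $O(R^{12\epsilon}\sigma^{-2})$ disjoint intervals of length $\sigma^2$. For one such interval $[u_0,u_0+\sigma^2)$ the corresponding collection $V$ of remaining vectors satisfies
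\[
\int\left|\sum_{v\in V}c_v\,\e(t\|v\|_z)\right|\intd\mu\gg\sigma^2R^{2-13\epsilon}.
\]
In particular $\sigma^2R^{2-13\epsilon}\ll|V|\ll\sigma^2R^{2+6\epsilon}$. For $v\in V$ put
\[
h_v=\frac{u-u_0}{\sigma^2}\in[0,1],\qquad r_v=\frac{|v_2|}R\in[R^{-12\epsilon},1].
\]
Let $m$ be the image of the uniform probability measure on $V$ under $v\mapsto(h_v,r_v)$. Then $m(I\times\R)\ll R^{19\epsilon}|I|$ for all intervals with $|I|\ge\sigma^{-2}R^{-2}$. Thus $m$ satisfies the hypotheses of Proposition~\ref{prop:poly} with
\[
\lambda=R^{1+2\kappa}.
\]
Writing $\phi_{z,t}(h)=t|u_0+\sigma^2h-z|$, we have $t\|v\|_z=Rr_v\phi_{z,t}(h_v)$ and
\begin{equation}\label{eq:local}
\int\left|\frac1{|V|}\sum_{v\in V}c_v\,\e(Rr_v\phi_{z,t}(h_v))\right|\intd\mu(z,t)\gg R^{-19\epsilon}.
\end{equation}

Next we restrict $\mu$. By \eqref{eq:frostman} and the choice of $\epsilon$,
\begin{equation}\label{eq:sigmaDisc}
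\mu(\{(z,t):|z-z_0|\le\sigma\})\le R^{\epsilon-\varpi s}\le R^{-99k\epsilon}
\end{equation}
for every $z_0$. Since $|z|+|u_0|\le\sigma^{-1}$, the bound \eqref{eq:local} remains true when the integral is restricted to
\begin{equation}\label{eq:distance}
\sigma<|z-u_0|\le\sigma^{-1}.
\end{equation}
On this set define
\[
\zeta=\frac\sigma{z-u_0},\qquad B=t|z-u_0|(\im\zeta)^2=\frac{t\sigma^2(\im z)^2}{|z-u_0|^3}.
\]
Then $|\zeta|\le1$ and $R^{-4\kappa}\le R^{-3\kappa}\sigma^5\le B\le R^{2\kappa}$. Hence $B$ lies in one of $O(\log R)$ dyadic ranges. So there is $B_0\ge R^{-4\kappa}$ such that, if $\mu_1$ is the restriction of $\mu$ to the set where \eqref{eq:distance} holds and $B_0\le B\le2B_0$, then the integral in \eqref{eq:local} against $\mu_1$ is at least $R^{-20\epsilon}$.

\subsection{Many tuples give nearly the same polynomial}

Remove the absolute value in that integral by inserting a Borel function $U(z,t)$ of modulus one, and exchange the sum and the integral. This gives
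\[
R^{-20\epsilon}\le\int\left|\int U(z,t)\,\e(Rr\phi_{z,t}(h))\intd\mu_1(z,t)\right|\intd m(h,r).
\]
To a tuple $(z_j,t_j)_{j=1}^k$ associate the function $\Phi=\sum_{j=1}^k(-1)^j\phi_{z_j,t_j}$. Applying H\"older's inequality and expanding the $k$th power, as we may because $k$ is even, we get
\[
R^{-20k\epsilon}\le\int\left|\int\e(Rr\Phi(h))\intd m(h,r)\right|\intd\mu_1^k.
\]
Let $\Omega$ be the set of tuples for which the inner integral has modulus at least $\frac12R^{-20k\epsilon}$ and $|z_j-z_l|>\sigma$ for all $j\ne l$. By \eqref{eq:sigmaDisc},
\[
\mu_1^k(\Omega)\ge\tfrac12R^{-20k\epsilon}-k^2R^{-99k\epsilon}\ge R^{-21k\epsilon}.
\]

With $q$ attached to $\zeta$ as in Section~\ref{sec:sums}, we have
\begin{equation}\label{eq:phi}
\phi_{z,t}(h)=t|z-u_0|\,q(\sigma h)^{1/2}.
\end{equation}
The function $q^{1/2}$ is holomorphic and bounded by $2$ on the unit disc. Therefore the coefficient of $h^l$ in \eqref{eq:phi} has modulus at most $2R^\kappa\sigma^{l-1}$. Let $P$ be the Taylor polynomial of $\Phi$ of degree $n$ at $0$. Then
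\[
\|P\|\le\tfrac12R^{2\kappa}\qquad\text{and}\qquad\max_{[0,1]}|\Phi-P|\ll R^\kappa\sigma^n\le R^{\kappa-3}.
\]
For each tuple in $\Omega$ the polynomial $Q=R^{-2\kappa}P$ thus satisfies $\|Q\|\le\frac12$ and
\[
\left|\int\e(\lambda rQ(h))\intd m\right|\ge\tfrac12R^{-20k\epsilon}-O(R^{\kappa-2})\ge\lambda^{-\xi}.
\]
By Proposition~\ref{prop:poly} these polynomials lie in at most $\lambda^2$ balls of radius $\lambda^{-1/10}\le R^{-20\kappa}$. So there is $\Omega'\subset\Omega$ with
\begin{equation}\label{eq:lower}
\mu_1^k(\Omega')\ge R^{-21k\epsilon}\lambda^{-2}\ge R^{-3}
\end{equation}
whose polynomials $P$ form a set of diameter at most $2R^{-18\kappa}$.

\subsection{Few tuples give nearly the same polynomial}

To a tuple in $\Omega'$, with corresponding values $\zeta_j$ and $B_j$, associate the point
\[
x=\big(B_j/B_0,\,-2\re\zeta_j,\,|\zeta_j|^2\big)_{j=1}^k\in\mathcal X
\]
and let $Y$ be the set of these points. From \eqref{eq:second} and \eqref{eq:phi} we have $\Phi''(h)=\sigma^2B_0G_x(\sigma h)$. Since $n\ge d+2$ this gives $P^{(l+2)}(0)=\sigma^{l+2}B_0G_x^{(l)}(0)$ for $0\le l\le d$. Hence $\Psi_d(Y)$ has diameter at most $2\sigma^{-d-2}R^{-14\kappa}$.

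As $\im\zeta<0$, we recover $\zeta$ from $(a,b)$ by $\zeta=-a/2-i\sqrt{b-a^2/4}$, and this function is H\"older of exponent $\frac12$ on $\mathcal K$. So for $z,z'$ satisfying \eqref{eq:distance} and large $R$,
\begin{equation}\label{eq:recover}
|z-z'|=\frac{|z-u_0||z'-u_0|}\sigma\,|\zeta-\zeta'|\le\sigma^{-4}\|(a,b)-(a',b')\|^{1/2}.
\end{equation}
In particular $\sep(x)\ge\sigma^{10}$ on $Y$.

Apply Proposition~\ref{prop:sums} with $\tau=\sigma^{10}$. It divides $Y$ into at most $\sigma^{-10C}\le R^\kappa$ sets of diameter at most
\[
2\sigma^{-10C-d-2}R^{-14\kappa}\le R^{-12\kappa}.
\]
By \eqref{eq:recover}, on each of these sets every $z_j$ is confined to a disc of radius $\sigma^{-4}R^{-6\kappa}\le R^{-\kappa}$. Now \eqref{eq:frostman} gives
\[
\mu_1^k(\Omega')\le R^\kappa\left(R^{\epsilon-\kappa s}\right)^k\le R^{\kappa+k\epsilon-4}<R^{-3}.
\]
This contradicts \eqref{eq:lower}. Theorems~\ref{thm:mean} and~\ref{thm:main} are proved.\qed

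\section{Lattice surfaces}\label{sec:lattice}

Here we prove Theorem~\ref{thm:lattice}. Let $\omega$ be a lattice surface with stabilizer $\Gamma<\SL(2,\R)$, so that $\Gamma$ preserves $\Lambda(\omega)$ with its multiplicities. We cut the plane into thin sectors by a circle average, as in \cite{EM}, and open up each sector with an element of $\Gamma$. This turns the sum for a single norm into an average of sums over many norms, and Theorem~\ref{thm:mean} applies to that average.

Let $\epsilon$ be given by Theorem~\ref{thm:mean} for $s=\frac12$, and put $\beta=\epsilon/120$. We will show that
\begin{equation}\label{eq:latticeGoal}
|S(R;i,t)|\ll R^{2-\beta}
\end{equation}
for all large $R$ and all $R^{-\beta}\le t\le R^\beta$. Lemma~\ref{lem:discrepancy} then gives the theorem with $\eta_0=\beta/5$. In this section
\[
M=R^{\kappa/4},\qquad L=R/M,\qquad\sigma=R^{-\epsilon/20},\qquad\g_\theta=\di^{-\log M}\ro^{-\theta}.
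\]

\subsection{Cutting into sectors}

Put $\psi_1(x)=\psi(x)-\psi(x/\sigma)$ for $x>0$ and $\psi_1(x)=0$ otherwise. Fix a smooth $\chi\ge0$ with integral one and support in $[-1,1]$, and define $f(x,y)=\psi_1(x)\chi(y/x)$. This function is smooth and supported in $[\sigma/2,1]\times[-1,1]$. Its derivatives of order $j$ are $O(\sigma^{-j})$. Writing $\alpha=\arg v-\theta\in(-\pi,\pi]$, we have
\[
f(\g_\theta v/L)=\psi_1\!\left(\frac{\|v\|\cos\alpha}R\right)\chi(M^2\tan\alpha),
\]
which vanishes unless $|\alpha|\le M^{-2}$ and $\|v\|\le2R$. Therefore
\[
M^2\int_0^{2\pi}f(\g_\theta v/L)\intd\theta=\psi_1(\|v\|/R)+O(\sigma^{-1}M^{-4}).
\]
We sum over $\Lambda(\omega;2R)$, using \eqref{eq:masur} and $\sigma^{-1}M^{-4}\le\sigma$, to obtain
\begin{equation}\label{eq:decomposition}
S(R;i,t)=M^2\int_0^{2\pi}T(\theta)\intd\theta+O(\sigma R^2),\qquad T(\theta)=\sum_{v\in\Lambda(\omega)}f(\g_\theta v/L)\,\e(t\|v\|).
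\end{equation}

\subsection{Renormalization}

\begin{lemma}\label{lem:reduction}
Every $\g\in\SL(2,\R)$ can be written as $\h\gamma$ with $\gamma\in\Gamma$ and $\|\h\|\ll1/\ell(\g\omega)$.
\end{lemma}

\begin{proof}
The lattice $\Gamma$ has finitely many cusps, and the direction fixed by a parabolic element of $\Gamma$ contains a saddle connection~\cite{Vee}. Decompose $\SL(2,\R)/\Gamma$ into a compact part and cusp neighborhoods. This gives a compact set $\mathcal C\subset\SL(2,\R)$ such that each coset has a representative $\h$ of one of two kinds. Either $\h\in\mathcal C$, or $\h=\ro^\varphi\di^{-T}\mathsf c$ where $T\ge0$, $\mathsf c\in\mathcal C$ and $\mathsf c\omega$ has a horizontal saddle connection of length $O(1)$. In the first case $\|\h\|$ and $\ell(\h\omega)$ are bounded. In the second $\|\h\|\ll e^T$ and $\ell(\h\omega)\ll e^{-T}$. The lemma follows since $\h\omega=\g\omega$.
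\end{proof}

Write $\g_\theta=\h_\theta\gamma_\theta$ as in the lemma. As $\Gamma$ is countable, this can be done measurably in $\theta$. Put
\[
z_\theta=\gamma_\theta\cdot i,\qquad\Theta_0=\{\theta\in[0,2\pi):\|\h_\theta\|\le\sigma^{-1}\}.
\]
By \eqref{eq:em2} and Markov's inequality the complement of $\Theta_0$ has measure $O(\sigma)$. For $\theta\in\Theta_0$ we have $\|\gamma_\theta\|\le M/\sigma$. The sum of the squares of the entries of $\gamma_\theta$ equals $(1+|z_\theta|^2)/\im z_\theta$, so both $z_\theta$ and $-1/z_\theta$ have imaginary part at least
\[
y_0=\frac{\sigma^2}{2M^2}.
\]

\begin{lemma}\label{lem:spread}
For all $z_0\in\C$ and $\rho\ge M^{-2}$ one has
\[
|\{\theta\in\Theta_0:|z_\theta-z_0|\le\rho\}|\ll\sigma^{-4}\rho.
\]
The same bound holds with $-1/z_\theta$ in place of $z_\theta$.
\end{lemma}

\begin{proof}
Suppose that $\theta,\theta'\in\Theta_0$ and $\gamma_\theta=\gamma_{\theta'}$. Then $\g_\theta\g_{\theta'}^{-1}=\h_\theta\h_{\theta'}^{-1}$ has norm at most $\sigma^{-2}$, and one of its entries has modulus $M^2|\sin(\theta-\theta')|$. So each $\gamma\in\Gamma$ occurs for a subset of $\Theta_0$ of measure $O(\sigma^{-2}M^{-2})$.

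The region $\{z:|z-z_0|\le\rho,\ \im z\ge y_0\}$ can be covered by $O(\rho/y_0)$ hyperbolic balls of radius one. Indeed, if $\im z_0>2\rho$ then $O(1)$ balls suffice. Otherwise the region lies below height $3\rho$, and its part between heights $2^jy_0$ and $2^{j+1}y_0$ needs $O(2^{-j}\rho/y_0)$ balls. By discreteness, the number of $\gamma\in\Gamma$ with $\gamma\cdot i$ in a ball of radius one is bounded independently of the ball. Multiplying these estimates gives the first assertion. The second has the same proof because $z\mapsto-1/z$ is an isometry.
\end{proof}

Let $\Theta=\{\theta\in\Theta_0:|z_\theta|\le\sigma^{-5}\}$. The second assertion of Lemma~\ref{lem:spread}, with $z_0=0$ and $\rho=\sigma^5$, shows that the complement $\Theta^c$ in $[0,2\pi)$ has measure $O(\sigma)$.

\subsection{Proof of Theorem~\ref{thm:lattice}}

We first bound the contribution of $\Theta^c$ to \eqref{eq:decomposition}. We have
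\[
M^2\int_{\Theta^c}|T(\theta)|\intd\theta\ll\sum_{v\in\Lambda(\omega;2R)}M^2\,\big|\Theta^c\cap[\arg v-M^{-2},\arg v+M^{-2}]\big|
\]
with angles taken modulo $2\pi$. Divide the circle into arcs of length between $M^{-2}$ and $2M^{-2}$. Let $E$ be the union of the arcs in which $\Theta^c$ has relative measure more than $\sigma^{1/2}$, together with their neighbors. Then $|E|\ll\sigma^{1/2}$. By Lemma~\ref{lem:sectors} there are $O(\sigma^{1/6}R^2)$ terms with $\arg v\in E$, and each is at most $2$. Every other term is $O(\sigma^{1/2})$. Hence
\begin{equation}\label{eq:badAngles}
M^2\int_{\Theta^c}|T(\theta)|\intd\theta\ll\sigma^{1/6}R^2=R^{2-\beta}.
\end{equation}

Now let $\theta\in\Theta$. Put $R_1=2L/\sigma$ and $t_\theta=t(\im z_\theta)^{-1/2}$. The function $f\circ\h_\theta$ is supported in the disc of radius $2/\sigma$. Substituting $w=\gamma_\theta v$ and using \eqref{eq:norm}, we get
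\[
T(\theta)=\sum_{w\in\Lambda(\omega;R_1)}f(\h_\theta w/L)\,\e(t_\theta\|w\|_{z_\theta}).
\]
The support of $f\circ\h_\theta$ has area at most $2$, and its derivatives of order at most three are $O(\sigma^{-6})$. Its Fourier transform at $y\in\R^2$ is therefore $O(\sigma^{-6}(1+\|y\|)^{-3})$, uniformly in $\theta\in\Theta$. Thus
\begin{equation}\label{eq:separate}
|T(\theta)|\ll\sigma^{-6}\int_{\R^2}\left|\sum_{w\in\Lambda(\omega;R_1)}\e(\langle y,w\rangle/L)\,\e(t_\theta\|w\|_{z_\theta})\right|\frac{\mathrm{d}y}{(1+\|y\|)^3}.
\end{equation}

Let $\mu$ be the image under $\theta\mapsto(z_\theta,t_\theta)$ of the measure $\mathrm{d}\theta/2\pi$ on $\Theta$. We check the hypotheses of Theorem~\ref{thm:mean} at radius $R_1$. Since $\epsilon\le\kappa$, for large $R$ we have $R^{9/10}\le R_1\le R$ and
\[
|z_\theta|\le R^{\epsilon/4},\qquad\im z_\theta\ge y_0\ge\tfrac12R^{-3\kappa/5},\qquad R^{-\kappa/2}\le t\sigma^{5/2}\le t_\theta\le ty_0^{-1/2}\le R^{\kappa/2}.
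\]
This gives \eqref{eq:support}. If $R_1^{-\kappa}\le\rho\le1$ then $\max\{\rho,M^{-2}\}\le\rho^{1/2}$, so by Lemma~\ref{lem:spread} the left-hand side of \eqref{eq:frostman} is $O(R^{\epsilon/5}\rho^{1/2})$. For $\rho>1$ there is nothing to check. This gives \eqref{eq:frostman} with $s=\frac12$.

Integrate \eqref{eq:separate} over $\Theta$ and apply Theorem~\ref{thm:mean} for each $y$, with $c_w=\e(\langle y,w\rangle/L)$. We obtain
\[
M^2\int_\Theta|T(\theta)|\intd\theta\ll M^2\sigma^{-6}R_1^{2-\epsilon}\ll\sigma^{-8}R^{2-9\epsilon/10}=R^{2-\epsilon/2}.
\]
Together with \eqref{eq:decomposition} and \eqref{eq:badAngles} this proves \eqref{eq:latticeGoal}, and with it Theorem~\ref{thm:lattice}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:sectors} on counting in sectors}\label{app:sectors}

We use two estimates of Eskin and Masur~\cite[Theorems~5.1 and~5.2]{EM}, in the form recorded in \cite[Section~2]{NRW}. For every flat surface $\omega$ and every $1<p<2$ one has
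\begin{equation}\label{eq:em1}
|\Lambda(\g\omega;2)|\ll\ell(\g\omega)^{-p}
\end{equation}
uniformly in $\g\in\SL(2,\R)$, and
\begin{equation}\label{eq:em2}
\sup_{T\in\R}\int_0^{2\pi}\ell(\di^T\ro^\theta\omega)^{-p}\intd\theta<\infty.
\end{equation}
The references assume unit area, which can be arranged by scaling. They also take $T>0$, and negative $T$ follows by conjugating with $\ro^{\pi/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:sectors}]
Put $F(\theta)=|\Lambda(\di^{-\log R}\ro^{-\theta}\omega;2)|$. Using \eqref{eq:em1} with $p=\frac65$ and \eqref{eq:em2} with $p=\frac95$, we get $\int_0^{2\pi}F^{3/2}\intd\theta\ll1$ uniformly in $R$.

If $\|v\|\le R$ and $\theta$ is within $R^{-2}$ of $\arg v$, then $\di^{-\log R}\ro^{-\theta}v\in[-1,1]^2$, so $v$ is counted by $F(\theta)$. When $\arg v\in E$, the set of such $\theta$ in $E$ has measure at least $R^{-2}$. By H\"older's inequality,
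\[
R^{-2}\,|\Lambda(\omega;R)\cap\sect(E)|\le\int_EF\intd\theta\le|E|^{1/3}\left(\int_0^{2\pi}F^{3/2}\intd\theta\right)^{2/3}\ll|E|^{1/3}.\qedhere
\]
\end{proof}

\end{document}
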